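# Return Times and Generalized Fixed-Point Algebras of Proper Actions on $C^*$-Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rieffel attached to each proper action of a locally compact group on a $C^*$-algebra a "big generalized fixed-point algebra". It is Morita equivalent to an ideal of the reduced crossed product when the action on the primitive ideal space is proper, but not in general. We determine when the construction works. For any group and any algebra, it works after tensoring with every coefficient algebra exactly when the action on the primitive ideal space has bounded return times. For a countable discrete group and a separable algebra no coefficients are needed, and the same condition characterizes uniqueness of the bimodule. For second countable groups and separable algebras we give a criterion for a single action in terms of states, and we show that no criterion in terms of the primitive ideal space alone is possible.

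---

When a locally compact group $G$ acts properly on a locally compact space $Y$, the algebra $C_0(Y/G)$ is Morita equivalent to an ideal of the crossed product. In [Rf2] Rieffel sought an intrinsic version of this fact for an action $\alpha$ on an arbitrary $C^*$-algebra $A$. He calls $\alpha$ *proper* if the positive elements which can be averaged over $G$ in the strict topology span a dense subalgebra $\mathcal P$. (Later authors say "integrable".) Averages of products of elements of $\mathcal P$ generate his big generalized fixed-point algebra $D_\alpha$. We call $\alpha$ *canonically proper* if the completion of $\mathcal P$ is a Morita equivalence from $D_\alpha$ to an ideal of $A\rtimes_r G$. For commutative $A$ he showed that properness has its usual meaning and that $D_\alpha$ is the expected algebra [Rf2, 4.7 and 6.5].

Exel [E] found that the construction fails already for conjugation by the bilateral shift, where $D_\alpha=L^\infty(\mathbb T)$. Subsequent work has therefore relied on a choice of a dense "relatively continuous" subspace, generalizing the dense subalgebras of [Rf1]. Meyer [M2] showed that such a choice need not exist and need not be unique; see also [BM, BE]. He also proved the strongest positive result known to us [M2, §9]: if $G$ acts properly on $\operatorname{Prim}A$, then there is exactly one complete choice, and it makes $\alpha$ canonically proper.

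Here we find necessary and sufficient conditions. We say that $\alpha$ has *bounded return times* if the time spent by an orbit in any given compact subset of $\operatorname{Prim}A$ is bounded independently of the orbit. This is strictly weaker than properness on $\operatorname{Prim}A$. For a proper action $\alpha$ we prove the following.

- For arbitrary $G$ and $A$, the return times are bounded if and only if $\alpha\otimes\mathrm{id}_C$ is canonically proper for every $C^*$-algebra $C$ (Theorem 2.5).
- For countable discrete $G$ and separable $A$, the return times are bounded if and only if $\alpha$ itself is canonically proper, and if and only if the choice above exists and is unique. When they are unbounded, $D_\alpha$ is not Morita equivalent to any separable $C^*$-algebra (Theorem 5.3).
- For second countable $G$ and separable $A$, the action is canonically proper if and only if at least one choice exists and every state of $D_\alpha$ comes from a state of $A$ (Theorem 3.2). For Abelian $G$ the first requirement follows from the second (Theorem 3.3).

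One would like the second statement to hold for all groups, but it is false for $\mathbb R^2$ (Example 6.1). Nor can the existence requirement be dropped from the third (Example 6.2).

The condition on return times is not itself new. For spaces it is the integrability studied in [Rf2, §1] and [H], and for spectra of $C^*$-algebras it is essentially that of [AD]. In [H] and [AD] it is related to crossed products of bounded trace. Our operator formalism is that of Exel and Meyer.

Section 1 fixes notation, and Section 2 treats return times. Section 3 is concerned with the separability of $D_\alpha$. In Section 4 we show that $D_\alpha$ remains separable after stabilization exactly when $\mathcal P$ contains the Pedersen ideal. Section 5 deals with discrete groups, and Section 6 contains the counterexamples.

## 1. The Bimodule

Let $\alpha$ be an action of a locally compact group $G$ on a $C^*$-algebra $A$. We write $|Z|$ for the left Haar measure of $Z$, and use square brackets for closed linear spans. Tensor products are minimal, and $\mathcal K$ is the algebra of compact operators on $\ell^2$, with matrix units $E_{ij}$.

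Let $M=M(A)^\alpha$. Let $\mathcal P^+$ consist of those $a\in A^+$ for which $\int_Z\alpha_g(a)\,dg$ converges strictly as the compact set $Z$ increases to $G$, and let $\psi(a)\in M$ be the limit. This is a hereditary cone [Rf2, 2.7], and $\psi$ extends to its span $\mathcal P$. The set $\mathcal S=\{\xi:\xi\xi^*\in\mathcal P^+\}$ is a right ideal, and $\mathcal P=\operatorname{span}\mathcal S\mathcal S^*\subseteq\mathcal S$. **We assume throughout that $\alpha$ is proper**, that is, that $\mathcal P$ is dense. By definition [Rf2, 6.4],
$$D=D_\alpha=[\psi(a^*b):a,b\in\mathcal P].$$

Let $\mathcal E$ be the Hilbert $A$-module $L^2(G,A)$, with the action $(gf)(s)=\alpha_g(f(g^{-1}s))$. Let $N$ be the algebra of equivariant adjointable operators on $\mathcal E$, and $W$ the space of such operators from $\mathcal E$ to $A$. We recall the following facts from [M1, §8] and [M2, §§3–4].

An element $\xi$ lies in $\mathcal S$ exactly when
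$$T_\xi f=\int\alpha_s(\xi)f(s)\,ds\qquad(f\in C_c(G,A))$$
extends to an element of $W$. In that case $(T_\xi^*\eta)(s)=\alpha_s(\xi)^*\eta$ and $\xi\in[T_\xi\mathcal E]$. For $\xi,\eta\in\mathcal S$ we have $T_\xi T_\eta^*=\psi(\xi\eta^*)$.

An integral operator on $\mathcal E$ with kernel $\alpha_g(k(g^{-1}s))$ is said to have *symbol* $k$. Thus $T_\xi^*T_\eta$ has symbol $g\mapsto\xi^*\alpha_g(\eta)$. The operators $\rho(k)$ with symbols $k\in C_c(G,A)$ form a dense subalgebra of
$$B=A\rtimes_rG\subseteq N .$$
This algebra acts non-degenerately on $\mathcal E$. Its multipliers include the right translations, and the operators $(\rho_af)(g)=\alpha_g(a)f(g)$ for $a\in M(A)$. With $\check k(g)=\alpha_g(k(g^{-1}))$ we have
$$T_{m\xi}=mT_\xi,\qquad T_{\xi a}=T_\xi\rho_a,\qquad T_{w\check k}=w\rho(k)\qquad(m\in M,\ w\in W).$$

We will often use two consequences of the estimate $\|T_\xi f\|\le\|\xi\|\|f\|_1$. If $\xi_n\to\xi$, and both $T_{\xi_n}$ and $T_{\xi_n}^*$ converge pointwise, then $\xi\in\mathcal S$ and $T_\xi$ is the limit. If $\xi_n\to0$ and the $T_{\xi_n}$ are uniformly bounded, then $T_{\xi_n}\to0$ pointwise.

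Up to taking adjoints, Rieffel's completion of $\mathcal P$ is
$$X=[T_a:a\in\mathcal P]=[T_\xi\rho_a:\xi\in\mathcal S,\ a\in A].$$
The formulas above give $MX\subseteq X$ and $WB\subseteq X$. Hence $D=[XX^*]$ is an ideal of $M$, with $[DX]=X$ and $[DA]=A$.

**1.1 Definition.** The action $\alpha$ is *canonically proper* if $X^*X\subseteq B$.

This is the condition asked for at the end of [Rf2, §6]. It makes $X$ an imprimitivity bimodule between $D$ and the ideal $[X^*X]$ of $B$.

**1.2 Definition.** A *fixed-point module* for $\alpha$ is a closed subspace $F\subseteq W$ such that $FB\subseteq F$, $F^*F\subseteq B$ and $[F\mathcal E]=A$.

By [M2, §6] these correspond bijectively to the dense, complete, relatively continuous subspaces of $A$, and $[FF^*]$ is the associated generalized fixed-point algebra. One exists whenever $\alpha$ is proper in the sense of [Rf1]. Always $F=[FB]\subseteq X$. The action is canonically proper exactly when $X$ is itself a fixed-point module.

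A non-degenerate representation $\pi$ of $A$ on $H_\pi$ turns the modules $A$ and $\mathcal E$ into the Hilbert spaces $H_\pi$ and $L^2(G,H_\pi)$. It turns an adjointable operator $y$ into an operator $y^\pi$, and $\|y\|$ is the supremum of $\|y^\pi\|$ over irreducible $\pi$.

**1.3 Lemma.** *For all $a,b\in A$ we have $\|a\alpha_s(b)\|\to0$ as $s\to\infty$.*

*Proof.* By density it suffices to show that $f=T_\xi^*\eta$ vanishes at infinity, for $\xi\in\mathcal S$ and $\eta\in A$. Choose a compact neighborhood $V$ of the identity on which $\|\alpha_t(\xi)-\xi\|\le\varepsilon$. Then
$$\|f(s)\|\le\varepsilon\|\eta\|+|V|^{-1}\Big\|\int_{sV}f\Big\|\le\varepsilon\|\eta\|+|V|^{-1/2}\|1_{sV}f\|_{\mathcal E}.$$
The last term tends to $0$, since $f$ is a limit in $\mathcal E$ of functions of compact support. $\square$

## 2. Bounded Return Times

No countability assumptions are made in this section.

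**2.1 Definition.** For $a\in A$ and a representation $\pi$ of $A$, let $R_\pi(a)$ be the open set $\{g:\|\pi(\alpha_g(a))\|>1\}$. Let $r(a)$ be the supremum of $|R_\pi(a)|$ over irreducible $\pi$. We say that $\alpha$ has *bounded return times* if $r(a)<\infty$ for every $a$.

It suffices to check this on a dense set closed under scalar multiplication, because $R_\pi(a)\subseteq R_\pi(2b)$ when $\|a-b\|<1/2$.

Each set $U=\{J\in\operatorname{Prim}A:\|a+J\|>1\}$ lies in a compact set, and each compact set lies in such a $U$. So the condition depends only on the action on $\operatorname{Prim}A$. It holds when that action is proper, since then every $R_\pi(a)$ lies in a left translate of the relatively compact set $\{g:gU\cap U\ne\emptyset\}$.

For a positive contraction $e\in A$ let $L_e=\{\xi\in A:\xi e=\xi\}$. These are closed left ideals whose union is dense. If $\xi\in L_e$, then $\pi(\alpha_g(\xi))=0$ for $g\notin R_\pi(2e)$.

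**2.2 Lemma.** *The following are equivalent.*

1. *$\alpha$ has bounded return times.*
2. *For each $e$ there is a $c$ such that $\|\int_Z\alpha_g(z)\,dg\|\le c\|z\|$ for all compact $Z$ and all finite sums $z=\sum x_kx_k^*$ with $x_k\in L_e$.*
3. *For each $a$, the numbers $|R_\pi(a)|$ are bounded as $\pi$ ranges over all factor representations.*

*Proof.* Clearly (3) implies (1), and (1) implies (2) with $c=r(2e)$.

Assume (2), and let $a\in A$. Put $b=(|a|-1)_+$ and $e=\min(|a|,1)$, so that $Ab\subseteq L_e$. For a subset $E\subseteq Ab$ with $n$ elements set
$$h_E=\sum_{x\in E}xx^*,\qquad z_E=(h_E+1/n)^{-1/2}h_E(h_E+1/n)^{-1/2}.$$
The $z_E$ have the form in (2). They increase with $E$, and $\|(1-z_E)x\|^2\le1/(4n)$ for $x\in E$. So they form an approximate identity for the ideal $[AbA]$.

Let $\pi$ be a factor representation and $v\in H_\pi$ a unit vector. For $g\in R_\pi(a)$ the factor representation $\pi\circ\alpha_g$ does not vanish on $[AbA]$, so $\pi(\alpha_g(z_E))$ increases to $1$. For compact $Z\subseteq R_\pi(a)$, Dini's theorem gives
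$$|Z|=\lim_E\int_Z\langle\pi(\alpha_g(z_E))v,v\rangle\,dg\le c .$$
Thus $|R_\pi(a)|\le c$. $\square$

The non-commutative substitute for $C_c(Y)$ is the Pedersen ideal $\operatorname{Ped}(A)$. It is spanned by the smallest hereditary cone containing all $f(x)$ with $x\in A^+$ and $f\in C_c(0,\infty)^+$ [Pe, 5.6.1].

**2.3 Proposition.** *We have $\operatorname{Ped}(A)\subseteq\mathcal P$ if and only if for each positive contraction $e$ there is a constant $c_e$ such that*
$$\|T_\xi\|\le c_e\|\xi\|\qquad(\xi\in\mathcal S\cap L_e).\tag{$*$}$$
*In that case each $L_e$ is contained in $\mathcal S$, every fixed-point module equals $X$, and $X$ is separable if $A$ is.*

*Proof.* Choose $f,f_1\in C_c(0,\infty)$ with values in $[0,1]$, such that $f(1)=1$ and $ff_1=f$. Then $\xi=\xi f(e)$ for $\xi\in L_e$, so $L_e\subseteq\operatorname{Ped}(A)$. If $\operatorname{Ped}(A)\subseteq\mathcal P$, then $L_e\subseteq\mathcal S$, and the closed graph theorem gives $(*)$.

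Conversely assume $(*)$. Let $\xi\in L_e$, and choose $\xi_n\in\mathcal S$ converging to $\xi$. The elements $\xi_nf(e)$ lie in $\mathcal S\cap L_{f_1(e)}$ and converge to $\xi$. Their operators form a Cauchy sequence, so $\xi\in\mathcal S$. The square root of each generator of the Pedersen cone lies in some $L_e$. Since $\mathcal P^+$ is a hereditary cone, $\operatorname{Ped}(A)\subseteq\mathcal P$.

For $a\in L_e$ the map $\xi\mapsto T_{\xi a}$ is now bounded on all of $A$. The ranges of these maps span a dense subspace of $X$. If $A$ is separable, countably many $a$ suffice, and so $X$ is separable.

Finally let $F$ be a fixed-point module. The subspace $\{\xi\in\mathcal S:T_\xi\in F\}$ contains $w\check k$ for all $w\in F$ and $k\in C_c(G,A)$, so it is dense. Since $F\rho_a\subseteq F$, the bounded maps just considered take values in $F$. Hence $F=X$. $\square$

Let $\mathcal O_\infty$ be the Cuntz algebra generated by isometries $s_1,s_2,\dots$ with orthogonal ranges.

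**2.4 Lemma.** *If $(*)$ holds for the action $\alpha\otimes\mathrm{id}$ on $A\otimes\mathcal O_\infty$, then $\alpha$ has bounded return times.*

*Proof.* Given $z=\sum x_kx_k^*$ with $x_k\in L_e$, put $\xi=\sum x_k\otimes s_k^*\in L_{e\otimes1}$. Then $\xi\xi^*=z\otimes1$, so by Proposition 2.3
$$\Big\|\int_Z\alpha_g(z)\,dg\Big\|\le\|T_\xi\|^2\le c_{e\otimes1}^2\|z\|.$$
Now apply Lemma 2.2. $\square$

Here and below, the actions $\alpha\otimes\gamma$ are proper by [Rf2, 5.3].

**2.5 Theorem.** *For a proper action $\alpha$ of any locally compact group on any $C^*$-algebra, the following are equivalent.*

1. *$\alpha$ has bounded return times.*
2. *$\alpha\otimes\gamma$ is canonically proper for every action $\gamma$ of $G$ on a $C^*$-algebra $C$.*
3. *$\alpha\otimes\mathrm{id}_C$ is canonically proper for every separable $C$.*

*When they hold, $\alpha$ is canonically proper, $\operatorname{Ped}(A)\subseteq\mathcal P$, and $X$ is the only fixed-point module.*

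*Proof.* Assume (1). For $\xi\in\mathcal S\cap L_e$ we have $\|T_\xi\|^2=\|\psi(\xi\xi^*)\|\le r(2e)\|\xi\|^2$, so Proposition 2.3 applies.

Let also $\eta\in\mathcal S\cap L_{e'}$. The symbol $k$ of $T_\xi^*T_\eta$ vanishes at infinity by Lemma 1.3. For $\lambda\in C_c(G)$ and irreducible $\pi$, the operator $(T_\xi^*T_\eta-\rho(\lambda k))^\pi$ has kernel
$$(1-\lambda(g^{-1}s))\,\pi\big(\alpha_g(\xi)^*\alpha_s(\eta)\big).$$
This is bounded by $\|(1-\lambda)k\|_\infty$ and vanishes off $R_\pi(2e)\times R_\pi(2e')$. Hence
$$\|T_\xi^*T_\eta-\rho(\lambda k)\|\le r(2e)^{1/2}r(2e')^{1/2}\|(1-\lambda)k\|_\infty ,$$
and so $T_\xi^*T_\eta\in B$. Such $T_\xi$ span a dense subspace of $X$. This proves the last sentence of the theorem.

To obtain (2) it now suffices to show that $\alpha\otimes\gamma$ has bounded return times. An irreducible representation $\sigma$ of $A\otimes C$ restricts to a factor representation $\pi$ of $A$, and
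$$R_\sigma\Big(\sum_{i=1}^na_i\otimes c_i\Big)\subseteq\bigcup_{i=1}^nR_\pi(n\|c_i\|a_i).$$
So Lemma 2.2 gives the bound. Clearly (2) implies (3).

Suppose that (1) fails. By Lemma 2.4 there are a positive contraction $e$ in $A_1=A\otimes\mathcal O_\infty$ and elements $\xi_n\in\mathcal S\cap L_e$ of $A_1$, with $\xi_n\to0$ and $\|T_{\xi_n}\|=1$. Put $\eta_n=\xi_n\otimes E_{n1}\in A_1\otimes\mathcal K$. Then $T_{\eta_n}\to0$ pointwise. Also $T_{\eta_n}^*=T_{\eta_n}^*(1\otimes E_{nn})\to0$ pointwise.

Let $C=\mathcal O_\infty\otimes\mathcal K\otimes C(\mathbb N\cup\{\infty\})$, so that $A\otimes C$ consists of the convergent sequences in $A_1\otimes\mathcal K$. The sequence $(T_{\eta_n})$, with value $0$ at $\infty$, defines an adjointable operator on the corresponding modules of convergent sequences. Thus $\eta=(\eta_n)$ belongs to the space $\mathcal S$ of $A\otimes C$. Since $\eta$ is fixed by right multiplication by the constant sequence $e\otimes E_{11}$, the operator $T_\eta$ belongs to the module $X$ of $A\otimes C$.

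Now $T_\eta^*T_\eta$ has norm $1$ at each $n$ and vanishes at $\infty$. But every element of $(A\otimes C)\rtimes_rG$ is norm-continuous on $\mathbb N\cup\{\infty\}$, as one sees on $C_c(G,A\otimes C)$. So (3) fails. $\square$

**2.6 Example.** Let $\mathbb Z$ act on $Y=\mathbb R^2\setminus\{0\}$ by the powers of $(x,y)\mapsto(2x,y/2)$. An orbit meets the set $\{1/c\le\max(|x|,|y|)\le c\}$ at most $4\log_2c+2$ times. The action is not proper, since $(2^{-n},1)$ is carried to $(1,2^{-n})$.

The diagonal action on $C_0(Y)\otimes\mathcal K(\ell^2\mathbb Z)$, using the bilateral shift on the second factor, is proper in Rieffel's sense. It lies outside Meyer's theorem, but Theorem 2.5 shows that it is canonically proper, with a unique fixed-point module.

## 3. Separability of the Fixed-Point Algebra

From now on **$A$ is separable and $G$ is second countable**. Then $B$ is separable. The following lemma is an instance of the Banach–Pettis argument for automatic continuity.

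**3.1 Lemma.** *Let $J$ be a separable closed ideal of $M$ (respectively of $N$). Let $(y_n)$ be a bounded sequence of equivariant adjointable operators, defined on $A$ (respectively on $\mathcal E$), which tends to $0$ pointwise. Then $\|y_nd\|\to0$ for every $d\in J$.*

*Proof.* Give the unitary group $\mathcal U$ of $M$ (or $N$) the topology of pointwise convergence of operators and their adjoints. It is a completely metrizable group, because the underlying module is separable.

Fix $d\in J$, $\varepsilon>0$, and a dense sequence $(d_k)$ in $J$. The closed sets $\{u:\|ud-d_k\|\le\varepsilon\}$ cover $\mathcal U$. By Baire's theorem one of them contains a set $u_0\mathcal V$, with $\mathcal V$ a neighborhood of $1$. Then $\|vd-d\|\le2\varepsilon$ for $v\in\mathcal V$. So $u\mapsto ud$ is norm-continuous at $1$.

We may assume that $\|y_n\|\le1$. Put $m_n=y_n^*y_n$. Then $e^{im_n}\to1$ in $\mathcal U$. Since $t\le2|e^{it}-1|$ on $[0,1]$, we get $\|m_nd\|\le2\|(e^{im_n}-1)d\|\to0$. Finally $\|y_nd\|^2\le\|d\|\|m_nd\|$. $\square$

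A state of $A$ extends canonically to $M(A)$, and so restricts to a state of $D$. This is the analogue of the map from a space to its orbit space. The next theorem says that the size of $D$ depends on whether this map is onto.

**3.2 Theorem.** *The following are equivalent.*

1. *$D$ is Morita equivalent to a separable $C^*$-algebra.*
2. *$D$ is separable.*
3. *Every state of $D$ is the restriction of a state of $A$.*

*The action is canonically proper if and only if these conditions hold and at least one fixed-point module exists. In that case $X$ is the only one.*

*Proof.* Clearly (2) implies (1). Assume (1), so that $D$ is the algebra of compact operators on a Hilbert module over a separable algebra $C$. A given $d\in D$ lies in the closed span of countably many rank-one operators $\theta_{y_i,y_j}$. Then $d^*Dd$ lies in the closed span of the $\theta_{y_ic,y_j}$ with $c\in C$. So $d^*Dd$ is separable, and so is $d^*Md\subseteq\overline{d^*Dd}$.

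Since $A$ is separable and $[DA]=A$, there is an $h\in D^+$ with $[hA]=A$. The elements $e_n=h(h+1/n)^{-1}$ increase strictly to $1$. Suppose that for some $d\in D$ the sequence $d^*e_nd$ is not norm-Cauchy. After passing to a subsequence, $\|d^*(e_{n+1}-e_n)d\|\ge c>0$ for all $n$. For $t\subseteq\mathbb N$ the sum
$$m_t=\sum_{n\in t}(e_{n+1}-e_n)$$
converges strictly to an element of $M$. By positivity, $\|d^*(m_{t'}-m_t)d\|\ge c$ whenever $t\subsetneq t'$. There is an uncountable chain of subsets of $\mathbb N$, which contradicts the separability of $d^*Md$. Hence $d^*e_nd\to d^*d$ in norm for every $d$. So $(e_n)$ is an approximate identity for $D$, and $D=\overline{hDh}$ is separable. This proves (2).

Assume (2). The inclusion $D\subseteq M(A)$ extends to a normal unital homomorphism $D^{**}\to A^{**}$. Normal states of a von Neumann subalgebra extend to normal states, so (3) will follow if this homomorphism is injective.

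Suppose that its kernel contains a non-zero projection $z$, and choose a state $\varphi$ of $D$ with $\varphi(z)=1$. By Kaplansky's theorem there is a net of positive contractions $d_i\in D$ converging $\sigma$-weakly to $z$, with $\varphi(d_i)\ge1/2$. Let $a$ be strictly positive in $A$. Then $ad_ia\to0$ weakly in $A$. So there are convex combinations $m_n$ of the $d_i$ with $\|am_na\|\to0$. Thus $m_n^{1/2}\to0$ pointwise on $A$, and Lemma 3.1 gives $\|m_nd\|\to0$ for all $d\in D$. It follows that $\varphi(m_n)\to0$, a contradiction.

Assume (3). Then every bounded functional on $D$ is strictly continuous on bounded sets, being the restriction of a functional on $A$. The unit ball of $D$ has a countable strictly dense subset. By the Hahn–Banach theorem this subset spans a norm-dense subspace, which proves (2).

If $\alpha$ is canonically proper, then (1) holds and $X$ is a fixed-point module. It remains to show that, under (3), every fixed-point module $F$ equals $X$.

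Let $(\pi,U)$ be the regular covariant representation induced from the universal representation $\pi_0$ of $A$. On $M$ the representation $\pi$ is a multiple of $\pi_0$. So by (3) every state of $D$ is a vector state for $\pi$. We identify each operator $y$ with $y^\pi$, and use a bar for $\sigma$-weak closure.

Let $\lambda$ be the left regular representation. The commutation theorem for crossed products [V, Part I, §3] says that the elements of $\pi(A)''\mathbin{\bar\otimes}B(L^2G)$ commuting with all $U_g\otimes\lambda_g$ form the von Neumann algebra generated by the $\rho_a$ and the right translations. Hence $N\subseteq\overline B$.

Let $x\in X$. Then $FF^*x\subseteq F\overline B\subseteq\overline F$. Since $[FF^*]$ acts non-degenerately, $x\in\overline F$. So for $w\in F$ the element $xw^*$ of $D$ lies in the $\sigma$-weak closure of $[FF^*]$. All bounded functionals on $D$ are $\sigma$-weakly continuous, so in fact $xw^*\in[FF^*]$. Therefore $xF^*F\subseteq F$.

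Let $(u_i)$ be an increasing approximate identity for $[F^*F]$, with strong limit $p$. Then $xu_i\in F$. We have $wp=w$ for $w\in F$, and hence $xp=x$. So the decreasing net $x(1-u_i)x^*$ in $D^+$ tends to $0$ at every state of $D$. By Dini's theorem on the quasi-state space it tends to $0$ in norm. Thus $x=\lim xu_i\in F$. $\square$

For Abelian groups the existence of a fixed-point module need not be assumed. The last step of the proof is the usual smoothing by the dual action, as in [E].

**3.3 Theorem.** *If $G$ is Abelian, then $\alpha$ is canonically proper if and only if $D$ is separable.*

*Proof.* Only sufficiency remains. Assume that $D$ is separable. We first show that $I=[X^*X]$ is a separable ideal of $N$.

Let $(u_n)$ be an approximate identity for $B$, and let $w\in W$ and $d\in D$. Lemma 3.1 applied to $(1-u_n)w^*$ shows that $dwu_n\to dw$ in norm. Since $WB\subseteq X$, we get $X=[DW]$. So $XN\subseteq X$, and $I$ is an ideal of $N$.

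Choose a countable subset $X_0$ of the unit ball of $X$ which is dense for pointwise convergence of operators and their adjoints. If $x_n\to x$ in this sense, then Lemma 3.1 applied to $(x_n-x)^*$ gives $dx_n\to dx$ in norm. So $X=[DX_0]$ is separable, and hence so is $I$.

For $\chi\in\hat G$ let $\beta_\chi$ be conjugation by the operator of multiplication by $\chi$ on $\mathcal E$. It is an automorphism of $N$, and $\chi\mapsto\beta_\chi(y)f$ is continuous for $y\in N$ and $f\in\mathcal E$. Let $J$ be the closed sum of the ideals $\beta_\chi(I)$, for $\chi$ in a countable dense subset of $\hat G$. It is a separable ideal of $N$; let $(v_n)$ be an approximate identity for it.

Take any $\chi\in\hat G$ and $y,z\in\beta_\chi(I)$. By continuity $y\mathcal E\subseteq[J\mathcal E]$, so $(1-v_n)y\to0$ pointwise. Lemma 3.1, for the ideal $\beta_\chi(I)$, gives $v_nyz\to yz$ in norm. Hence $yz\in J$, and so $\beta_\chi(I)\subseteq J$.

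Thus the $\beta$-orbit of each $y\in I$ is norm-separable. The Baire argument of Lemma 3.1, applied to $\hat G$, shows that $\chi\mapsto\beta_\chi(y)$ is norm-continuous.

Now take $y=T_a^*T_b$ with $a,b\in\mathcal P$, and let $k$ be its symbol. Then $\beta_\chi(y)$ has symbol $\bar\chi k$. If $\phi\in L^1(\hat G)$ has Fourier transform of compact support, then
$$\int\phi(\chi)\beta_\chi(y)\,d\chi=\rho(\hat\phi k)\in B .$$
Such $\phi$ are dense in $L^1(\hat G)$, so by norm-continuity $y\in B$. $\square$

## 4. Stabilization and the Pedersen Ideal

Let $\tilde\alpha=\alpha\otimes\mathrm{id}$ on $A\otimes\mathcal K$. We use tildes for the objects attached to this action. Note that $T_{\xi\otimes E_{ij}}=T_\xi\otimes E_{ij}$, so that $D\otimes\mathcal K\subseteq\tilde D$.

**4.1 Theorem.** *The algebra $\tilde D$ is separable if and only if $\operatorname{Ped}(A)\subseteq\mathcal P$. In that case $\tilde D=D\otimes\mathcal K$.*

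*Proof.* Suppose that $\operatorname{Ped}(A)\subseteq\mathcal P$, and let $\xi\in L_e$. The multiplier $b=(\xi^*\xi+\varepsilon)^{-1/2}$ commutes with $e$, so $\xi b$ is a contraction in $L_e$. By $(*)$ we have $\|T_\xi\rho_b\|\le c_e$. Letting $\varepsilon\to0$ we obtain
$$T_\xi^*T_\xi\le c_e^2\,\rho_{\xi^*\xi}.$$
Summing this inequality shows that $\|T_\eta\|\le c_e\|\eta\|$ for every finite column $\eta=\sum_k\xi_k\otimes E_{kj}$ with entries in $L_e$.

Now $\tilde X$ is the closed span of the $T_\eta$ with $\eta=\zeta(a\otimes E_{ij})$, where $\zeta\in\tilde{\mathcal S}$ and $a$ lies in some $L_e$. Such an $\eta$ is a norm limit of finite columns of the kind just considered. So $T_\eta\in X\otimes\mathcal K$. Hence $\tilde D=D\otimes\mathcal K$, which is separable by Proposition 2.3.

Conversely, suppose that $\tilde D$ is separable but $(*)$ fails. Choose $\xi_n\in\mathcal S\cap L_e$ with $\|\xi_n\|\le2^{-n}$, such that the operators $T_n=T_{\xi_n}$ have norm $1$. Then $T_n=T_n\rho_e\in X$, and $T_n\to0$ pointwise.

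Since $D$ is separable, Lemma 3.1 gives $\|T_nx^*d\|\to0$ for $x\in X$ and $d\in D$. As $X=[DX]$, it follows that $\|T_nx^*\|\to0$ for every $x\in X$. Passing to a subsequence, we may assume that $\|T_nT_k^*\|\le4^{-n}$ for $k<n$.

Put $\eta_l=\sum_{n\le l}\xi_n\otimes E_{n1}$, and let $\eta$ be the norm limit of the $\eta_l$. Then
$$\|T_{\eta_l}\|^2=\Big\|\sum_{n,k\le l}T_nT_k^*\otimes E_{nk}\Big\|\le1+2\sum_n(n-1)4^{-n}<2 .$$
The sequence $T_{\eta_l}$ converges on $C_c(G,A\otimes\mathcal K)$, and $T_{\eta_l}^*$ is eventually constant on each finite matrix. So both converge pointwise, and $\eta\in\tilde{\mathcal S}$. Since $\eta=\eta(e\otimes E_{11})$, we have $T_\eta\in\tilde X=[\tilde D\tilde X]$.

Lemma 3.1 applied to $1\otimes E_{nn}$ now gives $\|(1\otimes E_{nn})T_\eta\|\to0$. But these norms all equal $1$. $\square$

Combining this with Theorem 3.2, Lemma 2.4 and Theorem 2.5, we see that a single coefficient algebra suffices, and that the Morita equivalence need not be the natural one.

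**4.2 Corollary.** *The action $\alpha$ has bounded return times if and only if the big generalized fixed-point algebra of $A\otimes\mathcal O_\infty\otimes\mathcal K$ is Morita equivalent to a separable $C^*$-algebra.*

## 5. Discrete Groups

In this section $G$ is countable and discrete. Let $\Phi:B\to A$ be the canonical conditional expectation. For a representation $\pi$, the diagonal entries of $b^\pi$ on $\ell^2(G,H_\pi)$ are the operators $\pi(\alpha_g(\Phi(b)))$.

For $\xi\in\mathcal S$ and $\delta>0$ we consider the following local form of the Pimsner–Popa inequality [PP]:
$$b\in B,\quad0\le b\le1,\quad\|\Phi(b)\|\le\delta\quad\Longrightarrow\quad\|T_\xi bT_\xi^*\|\le1/2.\tag{$**$}$$

**5.1 Lemma.** *Let $J$ be a separable closed ideal of $M$, and let $\xi=d\eta$ with $d\in J$ and $\eta\in\mathcal S$. Then $(**)$ holds for some $\delta>0$.*

*Proof.* Let $b_n\in B$ be positive contractions with $\|\Phi(b_n)\|\to0$. Then $b_n^{1/2}f\to0$ for $f\in\mathcal E$ supported at a single point, and hence for all $f\in\mathcal E$. Lemma 3.1 applied to $b_n^{1/2}T_\eta^*$ gives
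$$\|T_\xi b_nT_\xi^*\|=\|b_n^{1/2}T_\eta^*d^*\|^2\to0.\qquad\square$$

The main step is to convert $(**)$ into a bound on return times. If an orbit returns often, then either it returns at many inequivalent points or it has a large stabilizer. In both cases we find a projection with small diagonal which $T_\xi$ detects.

**5.2 Proposition.** *If $(**)$ holds, then $r(\xi)\le\delta^{-2}$.*

*Proof.* Fix an irreducible representation $\pi$ with $R_\pi(\xi)\ne\emptyset$. Put $T=T_\xi^\pi$ and $\mathcal N=(B^\pi)''$.

*Step 1: If $S\in\mathcal N$, $0\le S\le1$, and $\|S_{gg}\|\le\delta$ for all $g$, then $\|TST^*\|\le1/2$.*

By Kaplansky's theorem there are positive contractions $b_i\in B$ with $b_i^\pi\to S$ strongly. Let $f(t)=\min(1,(\delta/t)^{1/2})$, with $f(0)=1$, and put $c_i=f(\Phi(b_i))\in M(A)$. For each $g$ we have $\pi(\alpha_g(c_i))\to f(S_{gg})=1$ strongly. So the positive contractions $b_i'=\rho_{c_i}b_i\rho_{c_i}$ also satisfy $b_i'^{\,\pi}\to S$ strongly. Moreover
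$$\|\Phi(b_i')\|=\|c_i\Phi(b_i)c_i\|\le\delta .$$
Apply $(**)$ to $b_i'$ and pass to the limit.

*Step 2: The commutant of $\mathcal N$.*

Let $\Gamma$ be the group of those $h$ for which $\pi\circ\alpha_h$ is equivalent to $\pi$. Choose unitaries $u_h$ with $\pi\circ\alpha_h=\operatorname{Ad}u_h\circ\pi$, and set
$$(V_hf)(g)=u_hf(h^{-1}g).$$
These form a projective representation of $\Gamma$ in $\mathcal N'$, and $TV_h=u_hT$.

Any $y\in\mathcal N'$ commutes with the right translations, so its matrix entry $y_{g,s}$ depends only on $gs^{-1}$. It also commutes with the $\rho_a^\pi$, so $y_{h,1}$ intertwines $\pi$ with $\pi\circ\alpha_h$. By Schur's lemma, $y$ has the matrix of a formal sum $\sum_{h\in\Gamma}c_y(h)V_h$ with scalar coefficients. Note that $|c_{y^*}(h)|=|c_y(h^{-1})|$.

The set $R_\pi(\xi)$ is a union of cosets $\Gamma g$. Take $g_1,\dots,g_n\in R_\pi(\xi)$ in distinct cosets, and unit vectors $v_i$ with $\|\pi(\alpha_{g_i}(\xi))v_i\|>1$. Put
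$$\zeta=n^{-1/2}\sum_{i=1}^n\pm\,\delta_{g_i}\otimes v_i ,$$
where the point masses are denoted by $\delta_{g_i}$. The average of $\|T\zeta\|^2$ over all choices of signs exceeds $1$. So we can choose the signs to make $\|T\zeta\|>1$.

The vectors $V_h\zeta$ are unit vectors with disjoint supports, and $y\zeta=\sum c_y(h)V_h\zeta$ for $y\in\mathcal N'$. Hence $\|y\zeta\|=\|y^*\zeta\|$, and $\zeta$ is a separating trace vector for $\mathcal N'$. The $V_h\zeta$ form an orthonormal basis for $Y=[\mathcal N'\zeta]$.

A von Neumann subalgebra which is dense in the $L^2$-space of a faithful normal trace is the whole algebra. So the $V_h$ generate $\mathcal N'$, and consequently $T^*T\in\mathcal N$.

*Step 3: A projection with small diagonal.*

The projection $q$ onto $Y$ lies in $\mathcal N$, and $\mathcal R=q\mathcal Nq$ is the commutant of $\mathcal N'$ on $Y$. Since $\zeta$ is a cyclic trace vector for $\mathcal N'|_Y$, it is one for $\mathcal R$. Write $\tau$ for the resulting trace, so that $Y=L^2(\mathcal R,\tau)$.

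For a projection $p\in\mathcal R$ we have $\langle pV_h\zeta,V_h\zeta\rangle=\tau(p)$ for all $h$. At any $g\in G$ at most one of the vectors $V_h\zeta$ is non-zero, and its value there has norm $n^{-1/2}$. Therefore
$$\|p_{gg}\|\le\tau(p)/n\quad\text{for all }g,\qquad\dim pY=|\Gamma|\,\tau(p).$$

Since $\|T\zeta\|>1$, the spectral projection $p_0\in\mathcal R$ of $qT^*Tq$ for $(1,\infty)$ is non-zero. Every non-zero projection $p\le p_0$ in $\mathcal R$ satisfies $\|TpT^*\|=\|pT^*Tp\|\ge1$. By Step 1 it must have $\tau(p)>n\delta$.

Because of this lower bound on traces, $p_0$ dominates a minimal projection $p$ of $\mathcal R$. Its central support cuts out a finite type I factor $M_d(\mathbb C)$. So $d\,\tau(p)\le1$ and $\dim pY=d$. Thus $\Gamma$ is finite, and $|\Gamma|\,\tau(p)^2\le1$. It follows that
$$n|\Gamma|\le n^2|\Gamma|<\delta^{-2}.$$
This holds for every admissible $n$, so $|R_\pi(\xi)|<\delta^{-2}$. $\square$

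**5.3 Theorem.** *For a proper action $\alpha$ of a countable discrete group on a separable $C^*$-algebra, the following are equivalent.*

1. *$\alpha$ has bounded return times.*
2. *$\alpha$ is canonically proper.*
3. *$\operatorname{Ped}(A)\subseteq\mathcal P$.*
4. *$D_\alpha$ is Morita equivalent to a separable $C^*$-algebra.*
5. *$\alpha$ has exactly one fixed-point module.*
6. *$M(A)^\alpha$ has a separable closed ideal $J$ with $[JA]=A$.*

*Proof.* By Theorem 2.5, (1) implies (2), (3) and (5). Clearly (2) implies (4), and (3) implies (4) by Proposition 2.3. By Theorem 3.2, (4) implies (6) with $J=D$.

Assume (5), and let $F$ be the fixed-point module. Since $A$ is separable, some countably generated closed submodule of $F$ is already a fixed-point module. So $F$ is separable. For each unitary $u\in M$ the space $uF$ is a fixed-point module, so $uF=F$. Hence $MF\subseteq F$, and $J=[FF^*]$ satisfies (6).

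Finally assume (6). The elements $d\eta$ with $d\in J$ and $\eta\in\mathcal S$ form a dense set closed under scalar multiplication. On this set $r$ is finite, by Lemma 5.1 and Proposition 5.2. This proves (1). $\square$

**5.4 Corollary.** *In the setting of Theorem 5.3, suppose that some primitive ideal has infinite stabilizer, as happens when $G$ is infinite and $A$ is simple. Then $D_\alpha$ is not Morita equivalent to any ideal of $A\rtimes_rG$. If a fixed-point module exists, it is not unique.*

Exel's example is the case $G=\mathbb Z$ and $A=\mathcal K(\ell^2\mathbb Z)$.

## 6. Two Counterexamples

We first show that the coefficients in Theorem 2.5 cannot be omitted, so that Theorem 5.3 does not extend to all groups.

**6.1 Example.** Let $G=\mathbb R^2$ act on $A=\mathcal K(L^2\mathbb R)$ by conjugation by the Weyl operators. These act irreducibly. For a suitable Haar measure the orthogonality relations give $\psi(a)=\operatorname{Tr}(a)1$ for $a$ of finite rank. So $\alpha$ is proper, $\operatorname{Ped}(A)\subseteq\mathcal P$, and $D=\mathbb C$. The return times are unbounded, since $\operatorname{Prim}A$ is a point and $G$ is not compact.

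By Theorems 4.1 and 3.3, the actions on $A$ and on $A\otimes\mathcal K$ are canonically proper. For $A\otimes\mathcal O_\infty$, irreducibility gives $M=1\otimes\mathcal O_\infty$, which is separable. So this action too is canonically proper. By Corollary 4.2, the action on $A\otimes\mathcal O_\infty\otimes\mathcal K$ is not.

All four algebras are simple, and the last two are equivariantly Morita equivalent. Thus for $\mathbb R^2$ canonical properness is determined neither by the action on the primitive ideal space nor by the equivariant Morita class.

Next we show that the existence hypothesis in Theorem 3.2 is needed. We use a square-integrable irreducible representation which is not open in the reduced dual. Such representations are known to exist (the first example is, we believe, due to van Dijk), and we describe one for completeness.

**6.2 Example.** Let $V=\bigoplus_{n\ge1}\mathbb F_{2^n}$, a discrete group. Let the compact group $\Lambda=\prod_n\mathbb F_{2^n}^\times$ act on it by multiplication, and put $G=V\rtimes\Lambda$.

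Every $\Lambda$-orbit in $\hat V$ is closed and has empty interior. The characters which are non-trivial on every summand form a single orbit $O$, of measure $\prod(1-2^{-n})>0$. So $G$ acts irreducibly on
$$H=L^2(O)\subseteq L^2(\hat V)\cong L^2(G/\Lambda)\subseteq L^2(G).$$
The action on $A=\mathcal K(H)$ is proper by [Rf2, 7.9 and 7.14]. By irreducibility $D=\mathbb C$, so conditions (1)–(3) of Theorem 3.2 hold.

Suppose that $D$ were Morita equivalent to an ideal of $A\rtimes_rG\cong\mathcal K(H)\otimes C_r^*(G)$. Then
$$C_r^*(G)\cong C(\hat V)\rtimes\Lambda\cong C\big(\hat V,\mathcal K(L^2\Lambda)\big)^\Lambda$$
would contain a non-zero simple ideal. The central algebra $C(\hat V/\Lambda)$ would act on this ideal by a character, so the elements of the ideal would vanish off a single orbit. But they are continuous functions, and orbits have empty interior. This is a contradiction.

So $\alpha$ is not canonically proper, and by Theorem 3.2 it has no fixed-point module.

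We have not determined which non-discrete groups behave like the discrete ones.

**6.3 Question.** For which second countable groups does every canonically proper action on a separable $C^*$-algebra have bounded return times? Does $\mathbb R$ have this property?
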